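\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}

\title[Density Bounds in Hua's Theorem without Transference]
{Density Bounds in Hua's Theorem without Transference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a density version of Hua's theorem. If a set of
primes has relative lower density above $3/4$, then each large
$n\equiv5\pmod{24}$ is a sum of five squares of its elements. For seven or
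more squares, density above $2/3$ is enough. These bounds contain the main
theorem of Lacey, Mousavi, Rahimi and Vempati for every number of variables.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Hua \cite{Hua38} showed that, for $s\geq5$, all large integers
$n\equiv s\pmod{24}$ are sums of $s$ prime squares. The density version of
this problem confines the primes to a subset $\cP$ of the set $\mathbb P$ of
all primes, about which nothing is known except its relative lower density
\[
  \underline d(\cP)=\liminf_{x\to\infty}\frac{|\cP\cap[1,x]|}{\pi(x)}.
\]
The model is the three primes theorem, for which Li and Pan \cite{LiPan}
obtained the threshold $2/3$ and Shao \cite{Shao} the optimal threshold $5/8$.
We use the notation of \cite{LMRV} for the quadratic analogue.

\begin{definition}
For $s\geq5$, call $d\in[0,1]$ \emph{sufficient} if, for each
$\cP\subseteq\mathbb P$ with $\underline d(\cP)>d$, all but finitely many
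positive integers $n\equiv s\pmod{24}$ are sums of $s$ squares of elements of
$\cP$. The infimum of the sufficient $d$ is denoted by $\mathfrak d_s$.
\end{definition}

Following Salmensuu's work on Waring's problem \cite{Salmensuu}, upper bounds
for $\mathfrak d_s$ were found by Gao \cite{Gao} for $s\geq44$, by Zhao
\cite{Zhao25} for $s\geq8$, by Tan for $s=5$ (see \cite[Section~1]{LMRV}), and
by Lim \cite{Lim} for all $s\geq5$. The main theorem of Lacey, Mousavi, Rahimi
and Vempati \cite[Theorem~1.2]{LMRV} states that
\begin{equation}\label{e:LMRV}
  \mathfrak d_s\leq
  \begin{cases}
    (6+5\sqrt2)/16=0.8169\ldots,&s=5,6,\\
    (1+3\sqrt2)/7=0.7489\ldots,&s=7,\\
    1/\sqrt2=0.7071\ldots,&s\geq8.
  \end{cases}
\end{equation}
They also showed that $\mathfrak d_5\geq7/10$. Very recently Zhao
\cite{Zhao26} obtained $\mathfrak d_5\leq299/399=0.7493\ldots$, which improves
the first line of \eqref{e:LMRV} but does not imply the other two. Both papers
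use Green's transference method \cite{Green}, together with a restriction
estimate for prime squares. The accompanying problem on quadratic residues is
solved by an extended case analysis in \cite{LMRV}, and with the help of
finite systems of linear inequalities in \cite{Zhao26}.

Our purpose is to give a simpler proof of \eqref{e:LMRV}. The argument yields
smaller constants in every case.

\begin{theorem}\label{t:main}
One has $\mathfrak d_s\leq3/4$ for $s=5,6$, and $\mathfrak d_s\leq2/3$ for
every $s\geq7$. In particular, \eqref{e:LMRV} holds.
\end{theorem}

For $s=5,6$ this is slightly weaker than Zhao's bound, and the interest lies
in the proof. The bound for $s\geq7$ appears to be new. It shows that
$1/\sqrt2$ is not the eventual value of $\mathfrak d_s$, a possibility raised
in \cite{LMRV}.

\subsection{Overview of the proof}

We divide five variables into a triple of large primes and a pair of smaller
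ones. Any further variables are set equal to fixed primes. If $\chi$ is the
indicator of $\cP$, then
\begin{equation}\label{e:union}
  \chi(p_1)\cdots\chi(p_5)\geq
  \bigl(\chi(p_1)+\chi(p_2)+\chi(p_3)-2\bigr)\chi(p_4)\chi(p_5).
\end{equation}
In each term on the right, at least two primes are not required to lie in
$\cP$. With two such variables, the classical circle method counts the
solutions of $p_1^2+\cdots+p_5^2=n$ directly. Dense models, Bohr sets and
sumset theorems for dense sets of integers are therefore not needed. In place
of the restriction estimate we use a much weaker bound at rational points,
whose proof takes a few lines.

More precisely, we fix the classes $p_j^2\equiv b_j\pmod W$ for a highly
composite modulus $W$, and let $g_j$ be the proportion of the available primes
$p_j$ that are missing from $\cP$. Up to small errors, the right side of
\eqref{e:union}, summed over the solutions, is a positive multiple of
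\[
  (1-g_1-g_2-g_3)(1-g_4)(1-g_5).
\]
Only these proportions matter, and not the positions of the missing primes.
The reason is that the area of a disc is linear in the square of its radius,
so that the sum of the two unrestricted squares is evenly spread.

It remains to choose classes with $b_1+\cdots+b_5\equiv n$,
$g_1+g_2+g_3<1$ and $g_4+g_5<1$. These two inequalities are linear and involve
disjoint sets of variables, so each can be handled by averaging. Modulo a
prime $\ell=2h+1\geq7$, the triple reaches $h+2$ residues without exceeding
its average, and the pair reaches $h$. Since $(h+2)+h>\ell$, together they
reach every residue. The only loss occurs at the prime $5$. It changes the
threshold from $2/3$ to $3/4$, and two additional variables remove it.

\subsection{Organization of the paper}

Section~\ref{s:prelim} lists the classical results that we quote.
Sections~\ref{s:comb} and~\ref{s:arith} select the residue classes.
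Section~\ref{s:main} states the counting lemma and derives
Theorem~\ref{t:main} from it, and Section~\ref{s:circle} proves that lemma.

\subsection{Acknowledgments}

Several ingredients are borrowed. The $W$-trick is taken from \cite{Green},
with the modulus used in \cite{Zhao25,LMRV}. Sorting the values of a function,
applying Cauchy--Davenport to its level sets, and inducting on the prime
factors is the scheme of \cite{LiPan,Shao,Lim,LMRV}. Averaging over tuples of
ranks also appears in \cite[Lemma~3.4]{Zhao26}. Our pairing of opposite ranks
is a weighted form of the reflection argument in \cite[Section~3]{Zhao25}, and
for odd $h$ our triples of ranks form a classical Kotzig array. Inequality
\eqref{e:union} is the union bound, used in the spirit of the vector sieve of
Br\"udern and Fouvry \cite{BF}. Lemmas~\ref{l:major} and~\ref{l:minor} are
standard; compare \cite[Sections~4 and~5]{Zhao25}. The first step in the proof
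of Lemma~\ref{l:farey} is Bombieri's form of Bessel's inequality
\cite{Bombieri}, and the same duality underlies Bourgain's restriction theorem
for squares \cite{Bourgain}.

\section{Preliminaries}\label{s:prelim}

Put $\Z_q=\Z/q\Z$ and $\Z_{q,2}=\{x^2:x\in\Z_q^*\}$. Squaring is a
homomorphism of $\Z_q^*$, so all elements of $\Z_{q,2}$ have equally many
square roots. For coprime $q_1,q_2$, the Chinese remainder theorem identifies
$\Z_{q_1q_2,2}$ with $\Z_{q_1,2}\times\Z_{q_2,2}$. The letters $p$ and $\ell$
denote primes, and $\langle g\rangle$ is the mean of a function $g$ on a finite
set. We write $e(x)=e^{2\pi ix}$ and $\T=\R/\Z$, and we let $q(\theta)$ be the
reduced denominator of $\theta\in\mathbb Q/\Z$.

We quote three theorems.

\begin{theorem}[Cauchy--Davenport {\cite[Theorem~5.4]{TaoVu}}]\label{t:CD}
Nonempty sets $A_1,\ldots,A_k\subseteq\Z_\ell$ satisfy
\[
  |A_1+\cdots+A_k|\geq\min\{\ell,\ |A_1|+\cdots+|A_k|-k+1\}.
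\]
\end{theorem}

\begin{theorem}[Siegel--Walfisz {\cite[Chapter~22]{Davenport}}]\label{t:SW}
Let $A,B>0$ and $x\geq2$. If $(a,q)=1$, $q\leq(\log x)^A$ and $0\leq y\leq x$,
then
\[
  \sum_{\substack{p\leq y\\p\equiv a\ (q)}}\log p
  =\frac y{\phi(q)}+O_{A,B}\bigl(x(\log x)^{-B}\bigr).
\]
\end{theorem}

\begin{theorem}[Vinogradov--Hua {\cite[Theorem~10]{Hua65}}]\label{t:VH}
For each $B\geq1$ there is $\sigma=\sigma(B)>0$ with the following property.
If $W$ is fixed, $(t,W)=(a,q)=1$ and
$(\log x)^\sigma<q\leq x^2(\log x)^{-\sigma}$, then
\[
  \sum_{\substack{p\leq x\\p\equiv t\ (W)}}e(ap^2/q)\ll_{B,W}x(\log x)^{-B}.
\]
\end{theorem}

We also use some textbook facts. A quadratic Gauss sum modulo an odd prime
$\ell$ has absolute value $\sqrt\ell$. The divisor function satisfies
$\tau(k)\ll_\epsilon k^\epsilon$ and $\sum_{k\leq x}\tau(k)^2\ll x(\log x)^3$.
Finally, $k=x^2+y^2$ has at most $\tau(k)$ solutions in positive integers.

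\section{Combinatorics}\label{s:comb}

Given functions $g_1,\ldots,g_k\colon\Z_{\ell,2}\to\R$, define
\[
  \Sigma(g_1,\ldots,g_k)=
  \Bigl\{x_1+\cdots+x_k:\ x_j\in\Z_{\ell,2},\
  \sum_{j=1}^k g_j(x_j)\leq\sum_{j=1}^k\langle g_j\rangle\Bigr\}
  \subseteq\Z_\ell.
\]

\begin{lemma}[Pairs and triples]\label{l:comb}
Let $\ell=2h+1\geq7$ be prime. For all $g_1,g_2,g_3\colon\Z_{\ell,2}\to\R$,
\[
  |\Sigma(g_1,g_2)|\geq h,\qquad |\Sigma(g_1,g_2,g_3)|\geq h+2.
\]
\end{lemma}

\begin{proof}
For each $j$, list $\Z_{\ell,2}$ as $x_{0,j},\ldots,x_{h-1,j}$ in order of
non-decreasing $g_j$, and put $A_j(i)=\{x_{0,j},\ldots,x_{i,j}\}$. Suppose we
have $h$ tuples $(i_1,\ldots,i_k)$ in which each coordinate takes each of the
values $0,\ldots,h-1$ once. The average of $\sum_jg_j(x_{i_j,j})$ over these
tuples is $\sum_j\langle g_j\rangle$. Hence one of them satisfies
\begin{equation}\label{e:levels}
  A_1(i_1)+\cdots+A_k(i_k)\subseteq\Sigma(g_1,\ldots,g_k).
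\end{equation}
By Theorem~\ref{t:CD}, the left side has at least
$\min\{\ell,\,i_1+\cdots+i_k+1\}$ elements.

For $k=2$, the pairs $(i,h-1-i)$ give the first assertion. For $k=3$ and
$h\geq5$, put $t=\lfloor h/2\rfloor$ and take the triples
\[
  (i,\ t+i,\ h-1-2i)\quad(0\leq i<h-t),\qquad
  (h-t+i,\ i,\ h-2-2i)\quad(0\leq i<t).
\]
Their sums are $h-1+t$ and $2h-2-t$. Both are at least $h+1$, since $t\geq2$
and $h-t\geq3$.

The remaining case is $k=3$, $\ell=7$. Take the three cyclic shifts of
$(0,1,2)$. The left side of \eqref{e:levels} is then the union of two distinct
translates of $\Z_{7,2}=\{1,2,4\}$. The six nonzero differences of this set
are distinct, so the translates share only one point, and their union has
$5=h+2$ elements.
\end{proof}

\section{Arithmetic}\label{s:arith}

\subsection{Moduli prime to 30}

\begin{lemma}\label{l:crt}
Let $q>1$ be square-free with $(q,30)=1$, and let
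$g_1,\ldots,g_5\colon\Z_{q,2}\to\R$. Every $r\in\Z_q$ can be written as
$r=b_1+\cdots+b_5$ with $b_j\in\Z_{q,2}$ and
\[
  \sum_{j=1}^3g_j(b_j)\leq\sum_{j=1}^3\langle g_j\rangle,\qquad
  \sum_{j=4}^5g_j(b_j)\leq\sum_{j=4}^5\langle g_j\rangle.
\]
\end{lemma}

\begin{proof}
If $q$ is prime, the sizes of $\Sigma(g_1,g_2,g_3)$ and $r-\Sigma(g_4,g_5)$
add up to more than $q$ by Lemma~\ref{l:comb}, so these sets meet.

Otherwise write $q=q_1q_2$ with $q_1,q_2>1$, and argue by induction. Apply the
result modulo $q_1$ to the functions $x\mapsto\langle g_j(x,\cdot)\rangle$,
obtaining $x_1,\ldots,x_5$. Then apply it modulo $q_2$ to the functions
$g_j(x_j,\cdot)$, obtaining $y_1,\ldots,y_5$. The elements $b_j=(x_j,y_j)$
have the required properties.
\end{proof}

\subsection{The prime 5}

From now on $w\geq7$ and
\[
  W=8\prod_{2<\ell\leq w}\ell=24\cdot5\cdot W_1,
  \qquad\text{so that}\qquad
  \Z_{W,2}\cong\{1\}\times\{1,4\}\times\Z_{W_1,2}.
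\]

\begin{lemma}[Choice of classes]\label{l:local}
Let $g,g'\colon\Z_{W,2}\to[0,1]$ have means at most $\lambda$. Call an integer
$n\equiv5\pmod{24}$ \emph{$c$-good} if there are $b_1,\ldots,b_5\in\Z_{W,2}$
with
\[
  n\equiv b_1+\cdots+b_5\pmod W,\qquad
  \sum_{j=1}^3g(b_j)\leq c\lambda,\qquad
  \sum_{j=4}^5g'(b_j)\leq c\lambda.
\]
Then every $n\equiv5\pmod{24}$ is $4$-good. Moreover, there are three residue
classes modulo $5$ in which every $n\equiv5\pmod{24}$ is $3$-good.
\end{lemma}

\begin{proof}
Reduction modulo $5$ splits $\Z_{W,2}$ into two fibres, each a copy of
$\Z_{W_1,2}$. Let $u\leq v$ be the means of $g$ on these fibres, so that
$u+v\leq2\lambda$. Assign $i$ of the variables $b_1,b_2,b_3$ to the fibre with
mean $v$, and the rest to the other fibre. The three fibre means add up to
\[
  (3-i)u+iv\leq
  \begin{cases}
    \frac32(u+v)\leq3\lambda,&i=0,1,\\
    2(u+v)\leq4\lambda,&i=2.
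  \end{cases}
\]
Likewise, assign $i'$ of the variables $b_4,b_5$ to a fibre on which $g'$ has
the larger mean, and the rest to the other fibre. The two fibre means add up
to at most $2\lambda$ if $i'\leq1$, and to at most $4\lambda$ if $i'=2$.

Different values of $i$ give different values of $b_1+b_2+b_3$ modulo $5$, and
similarly for $i'$ and $b_4+b_5$. By Theorem~\ref{t:CD}, the choices
$i,i'\leq2$ give all five values of $b_1+\cdots+b_5$ modulo $5$, and the
choices $i,i'\leq1$ give at least three. Having matched $n$ modulo $5$, apply
Lemma~\ref{l:crt} with $q=W_1$ to the restrictions of $g,g,g,g',g'$ to the
assigned fibres. The congruence modulo $24$ holds automatically.
\end{proof}

\section{Analysis and the union bound}\label{s:main}

\subsection{Weights and local means}

Fix $0<\eta<1/10$ and $w\geq7$, and let $X$ be large. The symbol $o(1)$ refers
to $X\to\infty$ with $\eta$ and $w$ fixed. Put
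\[
  Y=\sqrt X,\qquad N=X/W,\qquad L=\log X,\qquad
  I=(\eta,1],\qquad J=(0,\eta].
\]
For $b\in\Z_{W,2}$ and $K\in\{I,J\}$, let $\nu_{b,K}$ be the probability
measure on the primes with $p/Y\in K$ and $p^2\equiv b\pmod W$ that gives $p$
a mass proportional to $\log p$. By Theorem~\ref{t:SW}, for every $B>0$ the
normalizing factor is
\begin{equation}\label{e:norm}
  \sum_{\substack{p/Y\in K\\p^2\equiv b\ (W)}}\log p
  =\frac{|K|\,Y}{|\Z_{W,2}|}\bigl(1+O_{B,\eta,w}(L^{-B})\bigr).
\end{equation}
Let $g_K(b)=\nu_{b,K}(\mathbb P\setminus\cP)$. The prime number theorem gives
\[
  \sum_{p\leq y,\ p\notin\cP}\log p
  \leq\bigl(1-\underline d(\cP)+o(1)\bigr)y
\]
for $y=Y$ and $y=\eta Y$. Together with \eqref{e:norm}, this shows that
\begin{equation}\label{e:means}
  \langle g_I\rangle,\ \langle g_J\rangle
  \leq\frac{1-\underline d(\cP)}{1-\eta}+o(1).
\end{equation}

\subsection{The analytic input}

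The next lemma is proved in Section~\ref{s:circle}.

\begin{lemma}[Counting with two unrestricted primes]\label{l:count}
Let $b_1,\ldots,b_5\in\Z_{W,2}$, and let $n$ be an integer with
$(1-\eta)X\leq n\leq X$ and $n\equiv b_1+\cdots+b_5\pmod W$. Let
$p_1,\ldots,p_5$ be independent random primes, where $p_j$ has law
$\nu_{b_j,I}$ for $j\leq3$ and law $\nu_{b_j,J}$ for $j=4,5$. For any
functions $f_3,f_4,f_5\colon\mathbb P\to[0,1]$,
\[
  N\,\E\Bigl[\mathbf 1_{p_1^2+\cdots+p_5^2=n}\prod_{j=3}^5f_j(p_j)\Bigr]
  =\frac\pi4\prod_{j=3}^5\E f_j(p_j)
  +O\bigl(\eta^{1/2}+\eta^{-1}w^{-1/4}\bigr)+o(1).
\]
The implied constant is absolute, and the $o(1)$ is uniform in $n$, the $b_j$
and the $f_j$.
\end{lemma}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Put $c=4$ if $s=5,6$, and $c=3$ if $s\geq7$. Suppose that
$\underline d(\cP)>1-1/c$. Choose $\lambda$ with
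$1-\underline d(\cP)<\lambda<1/c$, and set $\delta=1-c\lambda>0$. Let
$X\equiv s\pmod{24}$ be the integer to be represented. If $\eta$ is small and
$X$ is large, then \eqref{e:means} allows us to apply Lemma~\ref{l:local} with
$g=g_I$ and $g'=g_J$.

Since $\underline d(\cP)>1/2$, we can fix primes $p_+,p_->5$ in $\cP$ with
$p_\pm^2\equiv\pm1\pmod5$. For large $X$, the integers
\[
  X-ip_+^2-(s-5-i)p_-^2\qquad(0\leq i\leq s-5)
\]
lie in $[(1-\eta)X,X]$, and they are congruent to $5$ modulo $24$. At least
one of them is $c$-good. This is immediate if $c=4$. If $c=3$, the values
$i=0,1,2$ give three different classes modulo $5$, and one of these must be
among the three classes in Lemma~\ref{l:local}.

Let $n$ be this $c$-good integer, and let $b_1,\ldots,b_5$ be the
corresponding classes. Take $p_1,\ldots,p_5$ as in Lemma~\ref{l:count}. We may
permute the first three indices, so that lemma applies to each term on the
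right of \eqref{e:union}. The main terms add up to
\[
  \frac\pi4\Bigl(1-\sum_{j=1}^3g_I(b_j)\Bigr)
  \bigl(1-g_J(b_4)\bigr)\bigl(1-g_J(b_5)\bigr)\geq\frac\pi4\delta^3.
\]
Consequently,
\[
  N\Pr\bigl(p_1^2+\cdots+p_5^2=n,\ \ p_1,\ldots,p_5\in\cP\bigr)
  \geq\frac\pi4\delta^3-O\bigl(\eta^{1/2}+\eta^{-1}w^{-1/4}\bigr)-o(1).
\]
The right side is positive if we choose first $\eta$ small, then $w$ large,
and finally $X$ large. Thus $n$ is a sum of five squares of elements of $\cP$,
and $X$ is a sum of $s$ such squares.
\end{proof}

\section{Analysis of the exponential sums}\label{s:circle}

We keep the notation of Lemma~\ref{l:count}, and assume throughout that $X$ is
large in terms of $\eta$ and $w$. Take representatives $1\leq b_j<W$, and put
\[
  m_j=\frac{p_j^2-b_j}W,\qquad
  V_j(\alpha)=\E\,e(\alpha m_j),\qquad
  S_j(\alpha)=\E\,f_j(p_j)e(\alpha m_j),
\]
with the convention $f_1=f_2=1$. Let $K_j\in\{I,J\}$ be the interval attached
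to $p_j$, and let
\[
  u_j(\beta)=\frac1{|K_j|}\int_{K_j}e(\beta t^2)\,dt.
\]
The functions $V_j$, $S_j$ and $u_j$ are all bounded by $1$.

\subsection{Major and minor arcs}

\begin{lemma}[Major arcs]\label{l:major}
Let $A,B\geq1$. If $q=q(\theta)\leq L^A$ and $|\beta|\leq L^A$, then
\[
  V_j(\theta+\beta/N)=G_j(\theta)u_j(\beta)+O_{A,B,\eta,w}(L^{-B}).
\]
Here $G_j(0)=1$, $G_j(\theta)=0$ for $1<q\leq w$, and
$|G_j(\theta)|\leq\min\{1,\tau(q)q^{-1/2}\}$ for all $q$.
\end{lemma}

\begin{proof}
Write $\theta=a/q$. For each reduced class $x$ modulo $qW$,
Theorem~\ref{t:SW} and partial summation give
\[
  \sum_{\substack{p/Y\in K_j\\p\equiv x\ (qW)}}(\log p)\,e(\beta p^2/X)
  =\frac{|K_j|\,Y}{\phi(qW)}u_j(\beta)+O_{A,B,w}(YL^{-A-B}).
\]
We have $m_j/N=p_j^2/X+O(W/X)$, and $e(\theta m_j)$ depends only on $p_j$
modulo $qW$. Sum over the $\phi(qW)/|\Z_{W,2}|$ reduced classes $x$ with
$x^2\equiv b_j\pmod W$, and divide by \eqref{e:norm}. This gives the formula,
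where $G_j(\theta)$ is the average of $e(\theta(x^2-b_j)/W)$ over these
classes. Equivalently, $G_j(\theta)$ is the average of $e(ak/q)$ over those
$k\in\Z_q$ for which $b_j+Wk\in\Z_{qW,2}$.

A nonzero square modulo an odd prime is a square modulo all powers of that
prime, and an integer congruent to $1$ modulo $8$ is a square modulo all
powers of $2$. The condition on $k$ therefore says only that $b_j+Wk$ is a
nonzero square modulo each prime $\ell\mid q$ with $\ell\nmid W$. If $q_0$ is
the product of these primes, the shift $k\mapsto k+q_0$ shows that
$G_j(\theta)=e(aq_0/q)G_j(\theta)$. So $G_j(\theta)=0$ unless $q=q_0$, and in
particular it vanishes for $1<q\leq w$. When $q=q_0$, the Chinese remainder
theorem gives, for certain integers $a_\ell$ prime to $\ell$,
\[
  |G_j(\theta)|
  =\prod_{\ell\mid q}\Bigl|\frac1{\ell-1}\sum_{x=1}^{\ell-1}
     e(a_\ell x^2/\ell)\Bigr|
  \leq\prod_{\ell\mid q}\frac{\sqrt\ell+1}{\ell-1}
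  \leq\prod_{\ell\mid q}\frac2{\sqrt\ell}=\frac{\tau(q)}{\sqrt q}.\qedhere
\]
\end{proof}

Now fix $A=\sigma(9)+1$, with $\sigma$ as in Theorem~\ref{t:VH}, and set
\[
  \mathfrak M=\{\theta+\beta/N:\ q(\theta)\leq L^A,\ |\beta|\leq L^A\},
  \qquad\mathfrak m=\T\setminus\mathfrak M.
\]
The arcs forming $\mathfrak M$ are disjoint and have total length at most
$2L^{3A}/N$.

\begin{lemma}[Minor arcs]\label{l:minor}
One has $N\int_{\mathfrak m}|V_1V_2S_3S_4S_5|\,d\alpha=o(1)$.
\end{lemma}

\begin{proof}
In this proof the implied constants may depend on $\eta$ and $w$. Let $\alpha$
be a real number representing a point of $\mathfrak m$. Dirichlet's theorem
gives a reduced fraction $a/q$ with $q\leq XL^{-A}$ such that
$\gamma=\alpha/W-a/q$ satisfies $|\gamma|\leq L^A/(qX)$. Then
$|\alpha-Wa/q|\leq L^A/N$, so $q>L^A$ and hence $|\gamma|\leq1/X$.
Theorem~\ref{t:VH} now applies with $B=9$ for every $x\in[\eta Y,Y]$. On this
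interval $e(\gamma x^2)\log x$ has size and total variation $O(L)$. Partial
summation and \eqref{e:norm} therefore give $V_1(\alpha)\ll L^{-8}$.

By orthogonality, $\int_\T|S_j|^4$ is at most the probability that four
independent copies of $p_j$ solve $x_1^2+x_2^2=x_3^2+x_4^2$. Each prime has
probability $O(L/Y)$, so
\[
  \int_\T|S_j|^4\,d\alpha\ll\frac{L^4}{X^2}\sum_{k\leq2X}\tau(k)^2
  \ll\frac{L^7}X.
\]
Since $V_2=S_2$, H\"older's inequality bounds the quantity in the lemma by
$O(L^{-1})$.
\end{proof}

\subsection{A fourth moment over fractions}

Let $\Theta_Q=\{\theta\in\mathbb Q/\Z:Q/2<q(\theta)\leq Q\}$. This set has at
most $Q^2$ elements.

\begin{lemma}\label{l:farey}
For $1\leq Q\leq L^A$, $\alpha\in\R$ and $\epsilon>0$,
\[
  \sum_{\theta\in\Theta_Q}|S_j(\theta+\alpha)|^4\ll_\epsilon Q^\epsilon.
\]
The implied constant depends only on $\epsilon$.
\end{lemma}

\begin{proof}
Call the sum $R$. Take an independent copy of $p_j$, and let $M$ be the sum of
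the two corresponding values of $m_j$. Then $\E\,e(\theta M)=V_j(\theta)^2$
and $S_j(\theta+\alpha)^2=\E\,Fe(\theta M)$, where the random variable $F$
satisfies $|F|\leq1$ and does not depend on $\theta$. Let $c_\theta$ be the
complex conjugate of $S_j(\theta+\alpha)^2$, so that
$R=\sum_\theta|c_\theta|^2=\E\,F\sum_\theta c_\theta e(\theta M)$. By
Cauchy--Schwarz and the inequality
$2|c_\theta c_{\theta'}|\leq|c_\theta|^2+|c_{\theta'}|^2$,
\[
  R^2\leq\E\Bigl|\sum_{\theta}c_\theta e(\theta M)\Bigr|^2
  =\sum_{\theta,\theta'}c_\theta\overline{c_{\theta'}}\,V_j(\theta-\theta')^2
  \leq R\max_\theta\sum_{\theta'}|V_j(\theta-\theta')|^2,
\]
where $\theta,\theta'$ run over $\Theta_Q$. Apply Lemma~\ref{l:major} with
$(2A,3A)$ in place of $(A,B)$. Its error terms contribute $o(1)$ to the last
sum. By the divisor bound, it therefore suffices to prove that
\begin{equation}\label{e:denoms}
  \sum_{\theta'\in\Theta_Q}\frac1{q(\theta-\theta')}\ll_\epsilon Q^\epsilon
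  \qquad(\theta\in\Theta_Q).
\end{equation}

Put $q=q(\theta)$, and group the $\theta'$ according to the values of
$q'=q(\theta')$ and $d=q(\theta-\theta')$. For a nonempty group we have
$d\mid qq'$ and $q\mid[d,q']$, where brackets denote the least common
multiple. Two members of a group differ by a fraction whose denominator
divides both $d$ and $q'$. So the group has at most $(d,q')$ members, and it
contributes at most
\[
  \frac{(d,q')}d=\frac{q'}{[d,q']}\leq\frac{q'}{[q,q']}=\frac{(q,q')}q.
\]
For each $q'$ there are at most $\tau(qq')$ values of $d$, and
$\sum_{q'\leq Q}(q,q')\leq Q\tau(q)\leq2q\tau(q)$. The divisor bound now gives
\eqref{e:denoms}.
\end{proof}

\subsection{Proof of the counting lemma}

\begin{proof}[Proof of Lemma~\ref{l:count}]
Put $m=(n-b_1-\cdots-b_5)/W$ and
$H(\alpha)=S_3(\alpha)S_4(\alpha)S_5(\alpha)e(-m\alpha)$, and write
$u=u_1=u_2$. By orthogonality, the quantity to be evaluated is
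$N\int_\T V_1V_2H\,d\alpha$. By Lemma~\ref{l:minor}, and by
Lemma~\ref{l:major} with $B=4A$, it equals
\begin{equation}\label{e:arcs}
  \sum_{q(\theta)\leq L^A}G_1(\theta)G_2(\theta)
  \int_{|\beta|\leq L^A}u(\beta)^2H(\theta+\beta/N)\,d\beta+o(1).
\end{equation}
Here $u(\beta)=\int\rho(t)e(\beta t)\,dt$ for the probability density
\[
  \rho(t)=\frac{\mathbf 1_{[\eta^2,1]}(t)}{2(1-\eta)\sqrt t}.
\]
Plancherel's theorem gives
$\int_\R|u|^2=\int_\R\rho^2\leq\sup\rho\leq\eta^{-1}$.

\emph{The terms $\theta\neq0$.}
Only denominators greater than $w$ contribute. Cover them by the sets
$\Theta_Q$ with $Q=2^{-i}L^A>w$, where $i=0,1,\ldots$. For each $\beta$,
Lemma~\ref{l:major}, H\"older's inequality and Lemma~\ref{l:farey} give
\[
  \sum_{\theta\in\Theta_Q}|G_1(\theta)G_2(\theta)H(\theta+\beta/N)|
  \ll_\epsilon Q^{-1+\epsilon}\,|\Theta_Q|^{1/4}\,Q^{\epsilon}
  \leq Q^{-1/2+2\epsilon}.
\]
Take $\epsilon=1/8$, integrate against $|u|^2$, and sum over $Q$. These terms
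contribute $O(\eta^{-1}w^{-1/4})$ to \eqref{e:arcs}, with an absolute
constant.

\emph{The term $\theta=0$.}
Since $|H|\leq1$ and $u^2$ is integrable, we may extend the integral to $\R$
at a cost of $o(1)$. The function $\kappa=\rho*\rho$ is continuous, so Fourier
inversion gives
\begin{equation}\label{e:principal}
  \int_\R u(\beta)^2H(\beta/N)\,d\beta
  =\E\Bigl[\kappa(T)\prod_{j=3}^5f_j(p_j)\Bigr],
\end{equation}
where
\[
  T=\frac{m-m_3-m_4-m_5}N=\frac{n-b_1-b_2-p_3^2-p_4^2-p_5^2}X.
\]
For $t\leq0$ we have $\kappa(t)=0$. For $t>0$, substituting
$v=t\sin^2\varphi$ in $\int\rho(v)\rho(t-v)\,dv$ gives
\[
  \kappa(t)=\frac1{2(1-\eta)^2}\operatorname{meas}
  \bigl\{\varphi\in[0,\pi/2]:\ t\sin^2\varphi,\ t\cos^2\varphi\in[\eta^2,1]\bigr\}.
\]
Thus $0\leq\kappa\leq1$. If $\eta\leq t\leq1$, the condition on $\varphi$
holds whenever $\sin\varphi$ and $\cos\varphi$ are both at least $\eta^{1/2}$,
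and so $\kappa(t)=\pi/4+O(\eta^{1/2})$.

Finally, $n\geq(1-\eta)X$ and $p_4^2,p_5^2\leq\eta^2X$, whence
$1-2\eta-p_3^2/X\leq T\leq1$. It follows that $T\in[\eta,1]$ unless
$p_3^2>(1-3\eta)X$, and by Theorem~\ref{t:SW} this event has probability
$O(\eta)+o(1)$. Since $p_3,p_4,p_5$ are independent, the right side of
\eqref{e:principal} is
\[
  \frac\pi4\prod_{j=3}^5\E f_j(p_j)+O(\eta^{1/2})+o(1).
\]
Adding the contribution of the terms $\theta\neq0$ proves the lemma.
\end{proof}

\end{document}
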